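# Steklov spectra of coverings, weak containment and amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polymerakis proved that a covering of a compact manifold with boundary is amenable if and only if its Steklov spectrum contains that of the base, if and only if the two spectra have the same bottom. We compare any two coverings of an arbitrary Riemannian manifold with boundary. Weak containment of their monodromy representations implies inclusion of their Steklov spectra. In dimension at least three, it is equivalent to inclusion for all metrics in a conformal class. We extend the amenability criterion, with a two-sided estimate, to every base whose spectral bottom is not in the essential spectrum. For principal bundles we also remove the assumptions that the group be connected and unimodular.

## 1. Introduction

Manifolds are smooth, connected and of dimension $n\ge2$, with non-empty smooth boundary. We assume neither completeness nor curvature bounds. Functions in $C_c^\infty(M)$ need not vanish on $\partial M$.

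The *Steklov spectrum* $\sigma(M)$ is the spectrum, as a set, of the self-adjoint Dirichlet-to-Neumann operator recalled in Section 2. Its bottom is
$$\sigma_0(M)=\inf_{u\in C_c^\infty(M)}\frac{\int_M|du|^2}{\int_{\partial M}|u|^2}.$$

For a subgroup $H$ of $\Gamma=\pi_1(M)$, let $M_H=H\backslash\tilde M$, and let $\rho_H$ be the representation of $\Gamma$ on $\ell^2(H\backslash\Gamma)$ by right translations. For unitary representations of a locally compact group $G$, *weak containment* $\rho\prec\pi$ means that $\|\rho(a)\|\le\|\pi(a)\|$ for all $a\in L^1(G)$. Write $\mathbf 1$ for the trivial representation. The covering $M_H\to M$ is amenable exactly when $\mathbf 1\prec\rho_H$. The group $G$ is amenable exactly when $\mathbf 1$ is weakly contained in its regular representation. See [BHV, Appendices F, G] for background.

### Previous results

The best results I know for Steklov spectra of infinite coverings and non-compact total spaces are those of Polymerakis [P1]. They require a **compact** base $M$.

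* A covering $M_H\to M$ is amenable iff $\sigma(M)\subset\sigma(M_H)$ iff $\sigma_0(M_H)=0$ [P1, Theorems 1.2 and 4.1].
* Let $X\to M$ be a Riemannian principal bundle with connected group $G$. Then $G$ is unimodular and amenable iff $\sigma_0(X)=0$. In that case $\sigma(X)$ contains the spectrum of a weighted Dirichlet-to-Neumann operator $\Lambda_L$ on $\partial M$ [P1, Theorem 1.3].

Hua and Shen [HS] estimate the bottom of the Steklov spectrum of general non-compact manifolds by isocapacitary constants. For finite coverings, Sunada's isospectrality theorem has a Steklov version [GHW].

More is known for the Laplacian, starting with Brooks [Br]. Amenable coverings preserve the bottom of the spectrum [BMP] and give spectral inclusion over complete bases [P2]. Preservation of the bottom implies amenability when the bottom is not in the essential spectrum of the base [P3]. Sunada [Su] estimated twisted Laplacians on closed manifolds in terms of representations, and Pesce [Pe] proved a generic converse to Sunada's isospectrality theorem. Saloff-Coste and Woess [SW] treated norms of invariant operators under cocompact, possibly non-unimodular, actions.

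### New results

**Theorem A.** *Let $(M,\mathsf g)$ be any Riemannian manifold with boundary, and let $H_1,H_2\le\Gamma$.*

*(a) If $\rho_{H_1}\prec\rho_{H_2}$, then $\sigma(M_{H_1})\subset\sigma(M_{H_2})$. Every amenable covering satisfies $\sigma(M)\subset\sigma(M_H)$ and $\sigma_0(M_H)=\sigma_0(M)$.*

*(b) Let $n\ge3$. If $\sigma(M_{H_1})\subset\sigma(M_{H_2})$ for every metric on $M$ conformal to $\mathsf g$, then $\rho_{H_1}\prec\rho_{H_2}$.*

The inclusion in [P1] is the case of (a) with $M$ compact and $H_1=\Gamma$. To my knowledge, the equivalence in Theorem A is new even for compact $M$. I do not know whether (b) holds for $n=2$.

**Theorem B.** *Suppose that $\sigma_0(M)$ is not in the essential Steklov spectrum of $M$. This holds whenever $\partial M$ is compact. Then there are a symmetric probability measure $\theta$ on $\Gamma$ with full support and a constant $C$ such that, for every $H\le\Gamma$,*
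$$C^{-1}\bigl(1-\|\rho_H(\theta)\|\bigr)\le\sigma_0(M_H)-\sigma_0(M)\le C\bigl(1-\|\rho_H(\theta)\|\bigr).$$
*Moreover, the following are equivalent:*

1. *the covering $M_H\to M$ is amenable;*
2. *$\sigma(M)\subset\sigma(M_H)$;*
3. *$\sigma_0(M_H)=\sigma_0(M)$.*

Here $M$ may be incomplete and $\Gamma$ may be infinitely generated. The hypothesis cannot be dropped, even for flat surfaces of bounded geometry (Section 6).

Now let a second countable Lie group $G$ act freely, properly and isometrically on $X$, with quotient $M$. Section 3 defines a *reduced* Dirichlet-to-Neumann operator $\Lambda_{\rm red}$ on $\partial M$, with spectrum $\sigma^{\rm red}$ and bottom $\sigma_0^{\rm red}$. For unimodular $G$ and compact $M$, it is unitarily equivalent to $\Lambda_L$.

**Theorem C.** *One always has $\sigma_0(X)\ge\sigma_0^{\rm red}$. Consider the statements:*

1. *$G$ is amenable;*
2. *$\sigma^{\rm red}\subset\sigma(X)$;*
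3. *$\sigma_0(X)=\sigma_0^{\rm red}$.*

*Then $1\Rightarrow2\Rightarrow3$. All three are equivalent if $\sigma_0^{\rm red}$ is not in the essential spectrum of $\Lambda_{\rm red}$, in particular if $\partial M$ is compact.*

In place of the uniform elliptic estimates of [P1], we use the positivity of the kernel of $(1+\Lambda)^{-1}$. The reduced operator is modelled on [SW]. Proposition 6 combines Nummelin's minorisation idea [Nu] with the Birman–Schwinger principle. The approximation of graphs in Section 5 follows the strategy of Colin de Verdière [CdV], which Jammes [Ja] used for conformal Steklov problems.

## 2. The Dirichlet-to-Neumann operator

We use the standard form construction (compare [AE]). For a smooth real $1$-form $\beta$ and a smooth function $W\ge0$, put
$$q(u)=\int_M\bigl(|du+u\beta|^2+W|u|^2\bigr)+\int_{\partial M}|u|^2 .$$
The ordinary Steklov problem is the case $\beta=0$, $W=0$.

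For every relatively compact domain $\Omega\subset M$,
$$\|u\|^2_{H^1(\Omega)}\le C_\Omega\, q(u).\tag{2.1}$$
To see this, enlarge $\Omega$ to a connected Lipschitz domain containing an open piece of $\partial M$. If (2.1) failed, Rellich's theorem would give $u\ne0$ on $\Omega$ with $du=-u\beta$ and $u=0$ on that piece. Such a $u$ is smooth and solves a homogeneous linear ODE along every path, so it vanishes. Note that this argument needs the boundary integral over only one open piece of $\partial M$.

The completion $\mathcal V$ of $C_c^\infty(M)$ for $q$ is therefore a subspace of $H^1_{\rm loc}(M)$. It contains all compactly supported $H^1$ functions. For real $u\in\mathcal V$ we have $u^+\in\mathcal V$ and $q(u,u^+)=q(u^+)$.

The trace $T:\mathcal V\to L^2(\partial M)$ is a contraction with dense range. Define
$$K=TT^*,\qquad \Lambda=K^{-1}-1 .$$
Then $\Lambda$ is self-adjoint and non-negative, and
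$$\operatorname{spec}K\setminus\{0\}=\{(1+\lambda)^{-1}:\lambda\in\operatorname{spec}\Lambda\},\qquad \|K\|=\frac1{1+\min\operatorname{spec}\Lambda}.\tag{2.2}$$
If $\partial M$ is compact, then $T$ is compact by (2.1), so $\Lambda$ has discrete spectrum.

This definition extends that of [P1]. The form of $1+\Lambda$ is $f\mapsto\min\{q(u):Tu=f\}$, so $C_c^\infty(\partial M)$ is a form core. In the setting of [P1], the harmonic extension $\mathcal Hf$ of $f\in C_c^\infty(\partial M)$ is an $H^2$-limit of compactly supported extensions [P1, Proposition 3.2], so it lies in $\mathcal V$. Green's formula gives $\mathcal Hf=T^*(f+\partial_\nu\mathcal Hf)$. Thus $\Lambda$ is the Friedrichs extension of $f\mapsto\partial_\nu\mathcal Hf$.

Call $w\in H^1_{\rm loc}(M)$ a *solution with datum* $h\in L^2_{\rm loc}(\partial M)$ if $q(w,\phi)=\int_{\partial M}h\phi$ for all real $\phi\in C_c^\infty(M)$. For example, $T^*f$ is a solution with datum $f$.

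**Lemma 1.** *If $0\le f\in L^2(\partial M)$, then $T^*f\ge0$. Moreover, $T^*f\le w$ for every non-negative solution $w$ with datum $h\ge f$.*

*Proof.* Let $u=T^*f$. Then $-q(u^-)=q(u,u^-)=\int_{\partial M}fu^-\ge0$, so $u\ge0$.

Take a compact exhaustion $(C_j)$ of $M$. Let $u_j$ be the orthogonal projection of $u$ onto the closed subspace $\mathcal V_j$ of functions vanishing outside $C_j$. Then $u_j\to u$ in $\mathcal V$. The function $v=(u_j-w)^+$ lies in $\mathcal V_j$, and
$$q(v)=q(u_j-w,v)=\int_{\partial M}(f-h)v\le0 .$$
Hence $u_j\le w$, and so $u\le w$. ∎

**Lemma 2.** *Let $\beta=0$ and $W=0$. Then $K$ has a symmetric measurable integral kernel $k$. On each compact subset of $\partial M\times\partial M$, it is bounded below a.e. by a positive constant.*

*Proof.* Let $C\subset\partial M$ be compact. Local elliptic regularity for the Robin problem shows that $T^*f$ is continuous when $f\in L^{2n}(C)$. By the closed graph theorem, $K$ is bounded from $L^{2n}(C)$ to $L^\infty(C)$. By the Dunford–Pettis theorem it has a kernel on $C\times C$. These kernels are compatible, symmetric, and non-negative by Lemma 1. By monotone convergence they represent $K$ on all of $L^2(\partial M)$.

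Fix a closed interior ball $O$ and a smooth $\psi\ge0$ supported in $O$ with $\int\psi=1$. Let $w\in\mathcal V$ solve $q(w,\phi)=\int_M\psi\phi$ for all real $\phi\in\mathcal V$. As in Lemma 1, $w\ge0$. It is smooth, non-zero and superharmonic, and $\partial_\nu w+w=0$. By the strong maximum principle and Hopf's lemma, $w>0$ on all of $M$.

For $f\ge0$, the function $u=T^*f$ is non-negative and harmonic. Harnack's inequality gives
$$\min_Ou\ge c_0\int_M\psi u=c_0\,q(w,u)=c_0\int_{\partial M}fw .$$
Put $t=\min_Ou/\max_Ow$. Then $v=(tw-u)^+$ vanishes on $O$, so $q(v)=t\int_M\psi v-\int_{\partial M}fv\le0$. Thus $u\ge tw$. Since $f\ge0$ was arbitrary, $k(x,y)\ge c\,w(x)w(y)$ a.e. for some $c>0$. ∎

## 3. Reduction to a kernel on the group

Let $G$ act on $X$ as in Theorem C, with projection $p:X\to M$. This includes $\Gamma$ acting on $\tilde M$. Fix a left Haar measure, taken to be counting measure if $G$ is discrete. The modular function $\delta$ is defined by $\int\phi(gh)\,dg=\delta(h)^{-1}\int\phi(g)\,dg$.

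Define a smooth function $J>0$ on $X$ by
$$\int_{Gz}\phi=J(z)\int_G\phi(gz)\,dg,$$
where the orbit carries its Riemannian measure. Then $J(gz)=\delta(g)J(z)$. Put $\omega=J^{-1/2}$.

The form $d\log\omega$ is $G$-invariant. Write its horizontal part as $p^*\beta$, and the squared norm of its vertical part as $W\circ p$. Let $q_{\rm red},T_{\rm red},K_{\rm red},\Lambda_{\rm red}$ be the objects of Section 2 on $M$ for these $\beta$ and $W$. A subscript $X$ or $M_H$ refers to the ordinary Steklov problem on that manifold.

For a function $v$ on $M$ or $\partial M$, put $\hat v=\omega\cdot(v\circ p)$. Then $\hat v\circ g=\delta(g)^{-1/2}\hat v$. For $v$ on $M$,
$$J\,|d\hat v|^2=\bigl(|dv+v\beta|^2+W|v|^2\bigr)\circ p.\tag{3.1}$$

If $G$ is discrete, then $J=1$ and $\Lambda_{\rm red}$ is the ordinary operator of $M$. If $G$ is unimodular, then $J=V\circ p$ for a function $V$ on $M$, and
$$q_{\rm red}(\sqrt V\,v)=\int_MV|dv|^2+\int_{\partial M}V|v|^2.$$
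For compact $M$, this identifies $\Lambda_{\rm red}$ with the operator $\Lambda_L$ of [P1].

Let $k$ be the kernel of $K_X$. We use it to apply $K_X$ to arbitrary non-negative measurable functions.

**Lemma 3.** *If $0\le f\in L^2(\partial M)$, then $K_X\hat f=\widehat{K_{\rm red}f}$.*

*Proof.* For $\phi\in C_c^\infty(X)$ put $I\phi(x)=\int_{p^{-1}(x)}\omega\phi$. By local triviality, $I$ maps $C_c^\infty(X)$ onto $C_c^\infty(M)$. Also $\widehat{I\phi}=\int_G\delta(g)^{-1/2}\,\phi\circ g\,dg$. For real $\phi$ and real $v\in H^1_{\rm loc}(M)$, we therefore have on almost every orbit
$$\int_{Gz}\langle d\hat v,d\phi\rangle=J(z)\int_G\langle d(\hat v\circ g),d(\phi\circ g)\rangle(z)\,dg=J(z)\langle d\hat v,d\widehat{I\phi}\rangle(z).$$
Using (3.1) and integrating over the base, we obtain
$$q_X(\hat v,\phi)=q_{\rm red}(v,I\phi),\qquad\int_{\partial X}\hat f\phi=\int_{\partial M}f\,I\phi .$$
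So $v$ is a reduced solution with datum $f$ iff $\hat v$ is a solution on $X$ with datum $\hat f$. In particular, $w=\widehat{T_{\rm red}^*f}$ is a non-negative solution with datum $\hat f$.

Choose bounded, compactly supported functions $0\le h_j\uparrow\hat f$. By Lemma 1, the functions $u_j=T_X^*h_j$ increase to some $u\le w$. For real $\chi\in C_c^\infty(X)$,
$$q_X(\chi u_j)=\int_{\partial X}h_j\chi^2u_j+\int_X|d\chi|^2u_j^2\le\int_{\partial X}\hat f\chi^2w+\int_X|d\chi|^2w^2 .$$
Hence $u_j\to u$ weakly in $H^1_{\rm loc}$, and $u$ is a solution with datum $\hat f$. By monotone convergence its trace is $K_X\hat f$.

By Lemma 1, $u$ is the smallest non-negative solution with datum $\hat f$. Each map $u'\mapsto\delta(g)^{1/2}u'\circ g$ permutes these solutions and preserves their order, so it fixes $u$. Thus $u=\hat v$ for a non-negative reduced solution $v$ with datum $f$. Lemma 1 on $M$ gives $v\ge T_{\rm red}^*f$. Therefore $u=w$, and taking traces finishes the proof. ∎

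Put $Y=\partial M$. A *positive $G$-kernel* is a measurable function $\kappa:Y\times Y\times G\to[0,\infty)$ such that

* $\kappa(y,x,g^{-1})=\delta(g)\kappa(x,y,g)$ a.e., and
* $\int_G\kappa(x,y,g)\,dg$ is the kernel of a bounded operator $K_{\mathbf 1}$ on $L^2(Y)$.

For a unitary representation $\rho$ of $G$ on a separable Hilbert space $E_\rho$, define an operator on $L^2(Y;E_\rho)$ by
$$K_\rho F(x)=\int_Y\int_G\kappa(x,y,g)\rho(g)F(y)\,dg\,dy .$$
Pointwise, $|K_\rho F|\le K_{\mathbf 1}|F|$. Together with the symmetry of $\kappa$, this shows that $K_\rho$ is bounded and self-adjoint, with
$$\|K_\rho\|\le\|K_{\mathbf 1}\|.\tag{3.2}$$

**Proposition 4.** *There is a positive $G$-kernel, bounded below a.e. by a positive constant on each compact set, with the following properties.*

* *$K_{\mathbf 1}=K_{\rm red}$.*
* *For the regular representation $\rho$, the operator $K_\rho$ is unitarily equivalent to $K_X$.*
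* *If $X=\tilde M$ and $G=\Gamma$, then $K_{\rho_H}$ is unitarily equivalent to $K_{M_H}$ for every $H\le\Gamma$.*

*Proof.* Patch local sections to obtain a Borel section $s:Y\to\partial X$ that maps compact sets to relatively compact sets. In the coordinates $(x,a)\mapsto as(x)$, the measure of $\partial X$ is $J(s(x))\,dx\,da$. Since $K_X$ commutes with $G$, Fubini's theorem gives a function $k_0$ with $k(as(x),bs(y))=k_0(x,y,a^{-1}b)$ a.e. Define
$$\kappa(x,y,g)=\Bigl(\frac{J(s(x))J(s(y))}{\delta(g)}\Bigr)^{1/2}k_0(x,y,g).$$
Its symmetry and lower bound follow from Lemma 2.

For $u\ge0$ on $\partial X$, put $u^\#(x,a)=J(s(x))^{1/2}u(as(x))$. The substitution $b=ag$ gives
$$(K_Xu)^\#(x,a)=\int_Y\int_G\kappa(x,y,g)\,\delta(g)^{1/2}u^\#(y,ag)\,dg\,dy.\tag{3.3}$$
For $u=\hat f$ we have $u^\#(x,a)=\delta(a)^{-1/2}f(x)$. So (3.3) and Lemma 3 give $K_{\mathbf 1}=K_{\rm red}$.

The map $u\mapsto u^\#$ is unitary on $L^2$, and $\xi\mapsto\delta(g)^{1/2}\xi(\cdot\,g)$ is the right regular representation. So (3.3) also gives the second property.

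For the third, apply Lemma 3 to the action of $H$ on $\tilde M$. It shows that $K_{\tilde M}$ acts as $K_{M_H}$ on lifts of non-negative functions in $L^2(\partial M_H)$. On such lifts, (3.3) is the formula defining $K_{\rho_H}$. ∎

## 4. Proofs of Theorems A(a), B and C

**Proposition 5.** *For any positive $G$-kernel, $\rho\prec\pi$ implies $\operatorname{spec}K_\rho\subset\operatorname{spec}K_\pi\cup\{0\}$.*

*Proof.* For $f,h\in L^2(Y)$ and $j\ge1$, put
$$a=\int_{Y^{j+1}}\overline{h(x_0)}\,f(x_j)\;\kappa(x_0,x_1,\cdot)*\cdots*\kappa(x_{j-1},x_j,\cdot)\;dx_0\cdots dx_j.\tag{4.1}$$
This converges in $L^1(G)$, because the integral of the norm of the integrand is $\langle K_{\mathbf 1}^j|f|,|h|\rangle<\infty$. For every representation $\rho$,
$$\langle K_\rho^j(f\otimes\xi),h\otimes\xi'\rangle=\langle\rho(a)\xi,\xi'\rangle .$$

Let $\Phi$ be a polynomial with $\Phi(0)=0$, and let $U\subset L^2(Y)$ be finite-dimensional. The compression of $\Phi(K_\rho)$ to $U\otimes E_\rho$ is then a matrix $(\rho(a_{il}))$, where the $a_{il}\in L^1(G)$ do not depend on $\rho$.

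Since $\rho\prec\pi$, the map $\pi(a)\mapsto\rho(a)$ extends to a $*$-homomorphism of $C^*$-algebras. It is therefore contractive on matrices of every size. Taking the supremum over $U$ gives $\|\Phi(K_\rho)\|\le\|\Phi(K_\pi)\|$. By polynomial approximation, this holds for every continuous $\Phi$ with $\Phi(0)=0$. Now take $\Phi$ to be the distance to $\operatorname{spec}K_\pi\cup\{0\}$. ∎

**Proposition 6.** *Let $\kappa$ be a positive $G$-kernel that is bounded below a.e. by a positive constant on each compact set. Suppose that $r=\|K_{\mathbf 1}\|$ is not in the essential spectrum of $K_{\mathbf 1}$. Then there are $c>0$ and an a.e. positive probability density $\theta=\theta^*\in L^1(G)$ such that, for every $\rho$,*
$$c\,(1-\|\rho(\theta)\|)\le r-\max\operatorname{spec}K_\rho\le2r\,(1-\|\rho(\theta)\|).\tag{4.2}$$
*If $\max\operatorname{spec}K_\rho=r$, then $\mathbf 1\prec\rho$.*

*Proof.* Choose non-zero, non-negative functions $b\in C_c(Y)$ and $\alpha\in C_c(G)$ so small that
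$$\kappa'(x,y,g):=\kappa(x,y,g)-b(x)b(y)(\alpha*\alpha^*)(g)\ge\tfrac12\kappa(x,y,g).$$
Then $\kappa'$ is a positive $G$-kernel. Its operators satisfy
$$K_\rho=K'_\rho+B_\rho B_\rho^*,\qquad\text{where }B_\rho\xi=b\otimes\rho(\alpha)\xi .$$

We claim that $r':=\|K'_{\mathbf 1}\|<r$. Clearly $r'\le r$. A self-adjoint operator with non-negative kernel has its norm in its spectrum. If $r'=r$, Weyl's theorem on compact perturbations therefore gives a unit eigenfunction $\varphi$ of $K'_{\mathbf 1}$ with eigenvalue $r$. Then
$$r\le\langle K'_{\mathbf 1}|\varphi|,|\varphi|\rangle=\langle K_{\mathbf 1}|\varphi|,|\varphi|\rangle-\|\alpha\|_1^2\langle b,|\varphi|\rangle^2 .$$
Hence $K_{\mathbf 1}|\varphi|=r|\varphi|$ and $\langle b,|\varphi|\rangle=0$. The first identity forces $|\varphi|>0$ a.e., which contradicts the second. This proves the claim.

By (3.2), the operator $D_\rho=r-K'_\rho$ satisfies $r-r'\le D_\rho\le2r$. Put $S_\rho=D_\rho^{-1/2}B_\rho$. Expanding $D_\rho^{-1}$ as a Neumann series gives $S_\rho^*S_\rho=\rho(\theta)$, where
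$$\theta=r^{-1}\|b\|_2^2\;\alpha^**\alpha+\sum_{j\ge1}r^{-j-1}\,\alpha^**a_j*\alpha .$$
Here $a_j$ is given by (4.1) for $\kappa'$ and $f=h=b$. We have $a_j=a_j^*\ge0$ and $\|a_j\|_1\le(r')^j\|b\|_2^2$, and $a_1>0$ a.e. So the series converges in $L^1(G)$, and $\theta=\theta^*$ is positive a.e.

By (3.2) again,
$$0\le r-K_\rho=D_\rho^{1/2}(1-S_\rho S_\rho^*)D_\rho^{1/2}.$$
Thus $1-S_\rho S_\rho^*$ is non-negative, and the bottom of its spectrum is $1-\|\rho(\theta)\|$. The bounds on $D_\rho$ give (4.2) with $c=r-r'$. Taking $\rho=\mathbf 1$ shows that $\int\theta=1$.

Finally, suppose $\max\operatorname{spec}K_\rho=r$. Then the non-negative operator $\rho(\theta)$ has norm one. So there are unit vectors $\xi_i$ with
$$\int_G\theta(g)\|\rho(g)\xi_i-\xi_i\|^2dg=2-2\langle\rho(\theta)\xi_i,\xi_i\rangle\to0 .$$
Along a subsequence, $\|\rho(g)\xi_i-\xi_i\|\to0$ for a.e. $g$. Dominated convergence gives $\langle\rho(a)\xi_i,\xi_i\rangle\to\int a$ for every $a\in L^1(G)$. Hence $|\int a|\le\|\rho(a)\|$, that is, $\mathbf 1\prec\rho$. ∎

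**Proof of Theorem A(a).** The inclusion follows from Propositions 4 and 5 and (2.2). For an amenable covering, apply it to $\rho_\Gamma=\mathbf 1\prec\rho_H$. The bottoms then agree, because (3.2) gives $\sigma_0(M_H)\ge\sigma_0(M)$ for every $H$. ∎

**Proof of Theorem B.** Apply Proposition 6 to the kernel of Proposition 4. For $\rho=\rho_H$, the middle term of (4.2) is
$$\frac{\sigma_0(M_H)-\sigma_0(M)}{(1+\sigma_0(M))(1+\sigma_0(M_H))}.$$
The denominator is at least $1$. It is bounded above independently of $H$, because a fixed test function supported in a small boundary half-ball lifts to one sheet of every covering. This proves the estimate.

The implication $1\Rightarrow2$ is Theorem A(a), and $2\Rightarrow3$ follows from $\sigma_0(M_H)\ge\sigma_0(M)$. The last assertion of Proposition 6 gives $3\Rightarrow1$. ∎

**Proof of Theorem C.** Use Proposition 4 with the regular representation. The inequality, and hence $2\Rightarrow3$, follows from (3.2). Proposition 5 gives $1\Rightarrow2$. Under the additional hypothesis, Proposition 6 gives $3\Rightarrow1$. ∎

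For compact $M$, we have $\sigma_0^{\rm red}=0$ iff some $\hat v$ is a non-zero constant, by (3.1). This happens iff $\delta\equiv1$. So Theorem C contains [P1, Theorem 1.3].

## 5. Proof of Theorem A(b)

Assume that $n\ge3$ and $\rho_{H_1}\not\prec\rho_{H_2}$. We first find a weighted graph for which the spectral inclusion fails. We then approximate it by conformal metrics, uniformly over all coverings.

### 5.1. A graph with three vertices

By density and the $C^*$-identity, there is $z=z^*\in\mathbb C[\Gamma]$ with $\|\rho_{H_1}(z)\|>\|\rho_{H_2}(z)\|$. Choose
$$\mu\in\operatorname{spec}\rho_{H_1}(z)\setminus\operatorname{spec}\rho_{H_2}(z).$$
Then $|\mu|\le\|z\|_1$. Let $\zeta=e^{2\pi i/3}$. For $j\in\mathbb Z/3$ define
$$z_j(\gamma)=\tfrac23\operatorname{Re}\bigl(\zeta^{-j}z(\gamma)\bigr)+|z(\gamma)|+2\|z\|_1\,1_{\{\gamma=1\}} .$$
These elements have non-negative coefficients, and
$$z_j^*=z_{-j},\qquad\sum_jz_j=3|z|+6\|z\|_1,\qquad\sum_j\zeta^jz_j=z,\qquad\sum_j\zeta^{-j}z_j=\bar z .$$
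Here $|z|$ and $\bar z$ are taken coefficientwise.

Let $A_H$ be the self-adjoint operator matrix $(\rho_H(z_{w-v}))_{v,w\in\mathbb Z/3}$. The Fourier transform on $\mathbb Z/3$ gives
$$A_H\cong\bigl(3\rho_H(|z|)+6\|z\|_1\bigr)\oplus\rho_H(z)\oplus\rho_H(\bar z).$$
The first summand is at least $3\|z\|_1$. The other two are intertwined by complex conjugation, so they have the same spectrum. Hence
$$\mu\in\operatorname{spec}A_{H_1}\setminus\operatorname{spec}A_{H_2}.\tag{5.1}$$

Form a finite graph with vertex set $\mathbb Z/3$. It has one oriented edge $e=(v,w,\gamma)$ from $v$ to $w$ whenever $c_e:=\frac12z_{w-v}(\gamma)>0$. Loops and multiple edges are allowed.

Its covering graph $\mathcal G_H$ has vertex set $\mathbb Z/3\times H\backslash\Gamma$, and the lifts of $e$ join $(v,x)$ to $(w,x\gamma)$. With $d_0=\sum_j\|z_j\|_1$, the operator $L_H=d_0-A_H$ is the weighted Laplacian of $\mathcal G_H$:
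$$\langle L_H\phi,\phi\rangle=\sum_{e=(v,w,\gamma)}\ \sum_{x\in H\backslash\Gamma}c_e\,|\phi(v,x)-\phi(w,x\gamma)|^2 .$$

**Proposition 7.** *For every $\varepsilon\in(0,1)$ there is a metric on $M$, conformal to $\mathsf g$, with the following property. For every $H\le\Gamma$ there is an isometric embedding $\iota:\ell^2(\mathcal G_H)\to L^2(\partial M_H)$ such that*
$$\|K_{M_H}-\iota(1+L_H)^{-1}\iota^*\|\le3\sqrt\varepsilon .$$

This implies Theorem A(b). By (5.1), the number $(1+d_0-\mu)^{-1}$ lies in $\operatorname{spec}(1+L_{H_1})^{-1}$. It has positive distance from $\{0\}\cup\operatorname{spec}(1+L_{H_2})^{-1}$. The Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference. So for small $\varepsilon$, the operator $K_{M_{H_1}}$ has a non-zero spectral value outside $\operatorname{spec}K_{M_{H_2}}$. By (2.2), the inclusion of Steklov spectra fails.

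### 5.2. Proof of Proposition 7

Put $m=\frac{n-1}{n-2}>1$. For a smooth function $a>0$, the metric $a^{2/(n-2)}\mathsf g$ has Dirichlet energy $\int a|du|^2$ and boundary density $a^m$, both measured with respect to $\mathsf g$.

**Step 0: a preliminary conformal change.** We may assume that, for every compact $D\subset\partial M$ with non-empty interior,
$$\int_{\partial M}|u|^2\le C_D\Bigl(\int_M|du|^2+\int_D|u|^2\Bigr),\qquad u\in C_c^\infty(M).\tag{5.2}$$
By the proof of (2.1), it suffices to arrange this for one $D$, and it is automatic if $\partial M$ is compact.

In general, choose a closed collar $\partial M\times[0,2]$. Then $M_0=M\setminus(\partial M\times[0,1))$ is connected. Choose a locally finite cover of $\partial M$ by compact discs $C_0,C_1,\dots$.

Suppose that $a=1$ on $M_0$ and $\int_0^1a(x,t)^{-1}dt\le2$ for all $x\in\partial M$. Then
$$|u(x,0)-u(x,1)|^2\le2\int_0^1a\,|\partial_tu|^2dt .$$
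Integrate this over $C_i$ and over $C_0$. Combine the results with the Poincaré and trace inequalities on a compact connected domain in $M_0$ containing $(C_i\cup C_0)\times\{1\}$. This gives
$$\int_{C_i}|u|^2\le c_i\Bigl(\int_Ma|du|^2+\int_{C_0}|u|^2\Bigr),$$
with $c_i$ independent of $a$.

Choose a smooth $\ell:\partial M\to(0,1]$ with $\ell\le2^{-i}/c_i$ on $C_i$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ that vanishes on $[\frac12,\infty)$. The function
$$a(x,t)=1-(1-\ell(x))\,\chi(t/\ell(x))$$
satisfies the two conditions above and equals $\ell$ on $\partial M$. Summing over $i$ proves (5.2) for the metric $a^{2/(n-2)}\mathsf g$ and $D=C_0$. We rename this metric $\mathsf g$.

**Step 1: thickening the graph.** Choose three disjoint closed boundary half-balls $B_v$, $v\in\mathbb Z/3$, whose faces $D_v=B_v\cap\partial M$ have equal area. Rescale $\mathsf g$ so that this area is $1$. Put $B=\bigcup B_v$ and $D=\bigcup D_v$, and fix lifts $\tilde B_v\subset\tilde M$.

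Since $n\ge3$, general position gives pairwise disjoint tubes $Z_e\cong[0,1]\times\overline{\mathbb D}^{\,n-1}$ in the interior of $M$ such that:

* $Z_e$ meets $B$ exactly in its two end discs;
* for $e=(v,w,\gamma)$, a lift of $Z_e$ runs from $\tilde B_v$ to $\gamma\tilde B_w$.

Put $S=B\cup\bigcup Z_e$. Its preimage in $M_H$ consists of copies of the half-balls and tubes, indexed by the vertices and edges of $\mathcal G_H$.

Let $\operatorname{cap}_e\in(0,\infty)$ be the least Dirichlet energy of a function on $Z_e$ equal to $0$ on one end and $1$ on the other. Put $a_e=c_e/\operatorname{cap}_e$.

We shall choose $R$ large, then $\eta>0$ small, then $\tau>0$ small. We always require $\eta\le1\le R$ and $\eta\le a_e\le R$. Constants $C$ below may depend on $\varepsilon$, but not on $H,R,\eta,\tau$.

Let $a_0$ equal $R$ on $B$, $a_e$ on $Z_e\setminus B$, and $\eta$ outside $S$. Using cut-offs supported in thin neighbourhoods of $B$ and of the $Z_e$, choose a smooth function $a$ with $a_0\le a\le R$. We arrange that $a=a_0$ outside a set $N$ which lies in a fixed compact set and satisfies
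$$\operatorname{vol}N+\operatorname{area}(N\cap\partial M)\le\tau .$$

The required metric is $R^{-2m}a^{2/(n-2)}\mathsf g$. Multiplying $q$ and the boundary measure by the same constant does not change $K$. We may therefore work on $M_H$ with
$$q(u)=\int_{M_H}a|du|^2+\int_{\partial M_H}b|u|^2,\qquad b=(a/R)^m,$$
and with the boundary space $L^2(\partial M_H,b)$. Note that $b\le1$ everywhere, $b=1$ on $D$, and $b\le\eta^m$ on $\partial M\setminus(D\cup N)$.

Let $\iota\phi$ take the value $\phi(v,x)$ on the lift of $D_v$ indexed by $(v,x)$, and the value $0$ elsewhere. This is an isometric embedding. The contraction $P=\iota^*T$ records the means of a function over the lifted faces. Put $Q(\phi)=\langle(1+L_H)\phi,\phi\rangle$.

**Step 2: $Q(Pu)\le(1+\varepsilon)q(u)$ for all $u\in\mathcal V$.** Let $Z$ be a lift of $Z_e$, joining lifted half-balls $B'$ and $B''$. Let $\phi'$ and $\phi''$ be the means of $u$ over their faces. The Poincaré inequality gives $\|u-\phi'\|_{H^1(B')}^2\le C\int_{B'}|du|^2$, and likewise on $B''$.

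By the trace and extension theorems there is $u_0\in H^1(Z)$ with traces $u-\phi'$ and $u-\phi''$ on the two ends, and with $\int_Z|du_0|^2\le C\int_{B'\cup B''}|du|^2$. By the definition of $a_e$,
$$c_e|\phi'-\phi''|^2\le a_e\int_Z|d(u-u_0)|^2\le(1+\varepsilon)\int_Za|du|^2+\frac CR\int_{B'\cup B''}a|du|^2 .$$
Sum over the edges, using that the vertex degrees do not depend on $H$. Since $\|Pu\|\le\|Tu\|$, the claim follows for large $R$.

**Step 3: $\|Tu-\iota Pu\|^2\le\varepsilon\,q(u)$ for all $u\in\mathcal V$.** By density we may take $u\in C_c^\infty(M_H)$. The lifted faces contribute at most $CR^{-1}q(u)$, by the Poincaré and trace inequalities on the half-balls.

For the rest of the boundary, first work on $M$ itself. Use (5.2) outside $N$. On $N\cap\partial M$, use Hölder's inequality and the local trace embedding $H^1\to L^{2m}$, noting that $1-1/m=1/(n-1)$. This gives
$$\int_{\partial M\setminus D}b|u|^2\le C\bigl(\eta^m+\tau^{1/(n-1)}\bigr)\Bigl(\int_M|du|^2+\int_D|u|^2\Bigr)\le C\,\frac{\eta^m+\tau^{1/(n-1)}}{\eta}\,q(u).$$

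This inequality holds on $M_H$ with the same constant. Indeed, as in [BMP], apply it to the compactly supported Lipschitz function
$$u_*(x)=\Bigl(\sum_{x'\mapsto x}|u(x')|^2\Bigr)^{1/2},$$
which satisfies $|du_*|^2(x)\le\sum_{x'\mapsto x}|du|^2(x')$ a.e. Since $m>1$, the claim follows with our order of choices.

**Step 4: every finitely supported $\phi$ equals $Pu$ for some $u$ with $q(u)\le(1+\varepsilon)Q(\phi)$.** Choose a smooth $h_e$ on $Z_e$ that equals $0$ near one end and $1$ near the other, with energy at most $(1+\varepsilon)\operatorname{cap}_e$. Over $S$, let $u$ take the constant values $\phi$ on the lifted half-balls, and interpolate with $h_e$ along the lifted tubes.

To extend $u$, first take $H=\{1\}$ and let $\phi$ be the indicator of the vertex $(v,1)$. The function just defined has compact support and is locally the restriction of a smooth function. So it extends to some $\psi_v\in C_c^\infty(\tilde M)$. For general $H$ and $\phi$, the sum
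$$\sum_{v\in\mathbb Z/3}\ \sum_{\gamma\in\Gamma}\phi(v,H\gamma)\;\psi_v\circ\gamma^{-1}$$
is $H$-invariant. It descends to a function $u\in C_c^\infty(M_H)$ with the prescribed values over $S$. In particular, $Pu=\phi$.

Each $\Gamma$-orbit meets the supports of the $\psi_v$ in a uniformly bounded number of points. Hence there is a fixed compact set $\Omega\subset M$ such that
$$\sum_{x'\mapsto x}\bigl(|u|^2+|du|^2\bigr)(x')\le C\|\phi\|^2\,1_\Omega(x).$$
It follows that
$$q(u)\le(1+\varepsilon)\langle L_H\phi,\phi\rangle+\|\phi\|^2+C(\eta+R\tau)\|\phi\|^2 .$$
This proves the claim once $C(\eta+R\tau)\le\varepsilon$.

**Step 5: conclusion.** For $\xi\in\ell^2(\mathcal G_H)$,
$$\langle PP^*\xi,\xi\rangle=\sup_{u\ne0}\frac{|\langle Pu,\xi\rangle|^2}{q(u)},\qquad\langle(1+L_H)^{-1}\xi,\xi\rangle=\sup_{\phi\ne0}\frac{|\langle\phi,\xi\rangle|^2}{Q(\phi)},$$
where finitely supported $\phi$ suffice. By Steps 2 and 4, each of these quantities is at most $1+\varepsilon$ times the other. So $\|PP^*-(1+L_H)^{-1}\|\le\varepsilon$.

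Step 3 gives $\|T-\iota P\|\le\sqrt\varepsilon$. Since $T$ and $P$ are contractions, $\|TT^*-\iota PP^*\iota^*\|\le2\sqrt\varepsilon$. Adding the two estimates proves Proposition 7, and with it Theorem A(b). ∎

## 6. An application and an example

A group is *$C^*$-simple* if its reduced $C^*$-algebra is simple. By [KK, BKKO], a discrete group is $C^*$-simple iff, for every amenable subgroup $H$, the representations $\rho_H$ and $\rho_{\{1\}}$ are weakly contained in each other. Theorem A therefore shows that Steklov spectra detect this property too.

**Corollary.** *If $\pi_1(M)$ is $C^*$-simple, then every covering of $M$ with amenable fundamental group has the same Steklov spectrum as $\tilde M$. Conversely, if $n\ge3$ and this holds for all metrics in one conformal class, then $\pi_1(M)$ is $C^*$-simple.*

**The hypothesis of Theorem B cannot be dropped.** Let $M$ be the flat strip $\mathbb R\times[-1,1]$ with two small, well-separated interior discs removed. Its fundamental group is free of rank two, hence non-amenable. Both $M$ and $\tilde M$ have bounded geometry and positive bottom of the Dirichlet spectrum. On such manifolds, [P1, Proposition 3.7] gives
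$$\|(\Lambda-\lambda)Tu\|_{L^2}\le\|\partial_\nu u-\lambda Tu\|_{L^2}+C\|\Delta u\|_{L^2}$$
for all compactly supported smooth $u$.

Both manifolds contain a half-strip. For $t\ge0$ and a non-zero $\chi\in C_c^\infty((1,2))$, consider on it the functions
$$u_j(x,y)=\chi(x/j)\cos(tx)\cosh(ty).$$
They satisfy $\partial_\nu u_j=(t\tanh t)\,u_j$ on the boundary. As $j\to\infty$, we have $\|\Delta u_j\|_{L^2}\to0$ and $\|Tu_j\|_{L^2}\to\infty$. Hence $\sigma(M)=\sigma(\tilde M)=[0,\infty)$. So statements 2 and 3 of Theorem B hold for the universal covering, while statement 1 fails.
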